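\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Ws}{W^{(s_1,\ldots,s_m)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Multilinear multipliers on Hardy spaces: a short proof]
{Multilinear Fourier Multipliers on Hardy Spaces:\\ a Short Proof of the Sharp Sobolev Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Grafakos and Nguyen \cite{GN} on the Sobolev regularity that makes an $m$-linear Fourier multiplier bounded from $H^{p_1}\times\cdots\times H^{p_m}$ to $L^p$, where $0<p_k\le 1$. The Fourier coefficients of each dyadic piece of the symbol are dominated by a tensor product of sequences in $\ell^{p_1},\ldots,\ell^{p_m}$, and this reduces the theorem to one linear estimate on one atom. A single family of examples shows that all the conditions on the indices are necessary, including their strictness.
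\end{abstract}

\maketitle

\section{Introduction}

A function $\sigma\in L^\infty(\R^n)$ defines the multiplier operator $f\mapsto(\sigma\widehat f\,)^\vee$. H\"ormander \cite{Ho} proved that this operator is bounded on $L^p$, $1<p<\infty$, if the dyadic pieces of $\sigma$, rescaled to the unit annulus, are bounded in an $L^2$-Sobolev space of order $s>\frac n2$. On the Hardy space $H^p$, $0<p\le1$, the corresponding requirement is $s>\frac np-\frac n2$, by a theorem of Calder\'on and Torchinsky \cite{CT}.

The multilinear theory goes back to Coifman and Meyer \cite{CM}. It concerns the operators
\[
T_\sigma(f_1,\ldots,f_m)(x)=\int_{\R^{mn}}\sigma(\xi)\prod_{k=1}^m\widehat{f_k}(\xi_k)e^{2\pi ix\cdot\xi_k}\,d\xi ,
\]
where $\sigma\in L^\infty(\R^{mn})$, $\xi=(\xi_1,\ldots,\xi_m)$, and each $f_k$ lies in the Schwartz class $\mathcal S=\mathcal S(\R^n)$. Theorems of H\"ormander type on Lebesgue spaces are due to Tomita \cite{To} and to Grafakos and Si \cite{GS}. Sobolev spaces of product type were used by Fujita and Tomita \cite{FT} and by Grafakos, Miyachi, and Tomita \cite{GMT}. The sharp regularity on Hardy spaces was found by Miyachi and Tomita \cite{MT} for $m=2$, and by Grafakos and Nguyen \cite{GN} for every $m$ when all $p_k\le1$. The other exponents were treated in \cite{GMNT}. Park \cite{P1} showed that the limiting cases fail, and Grafakos and Park \cite{GP} extended the theory to Sobolev spaces based on $L^t$, $1<t\le2$.

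The proof in \cite{GN} applies $T_\sigma$ to $m$-tuples of atoms. This requires a regularization of $\sigma$, so that $T_\sigma$ commutes with atomic sums. Where the dilated supports of the atoms meet, it requires the $L^2\times L^\infty\times\cdots\times L^\infty\to L^2$ theorem of \cite{GMT} and a lemma of Grafakos and Kalton \cite{GK}. On each of the $2^m-1$ other regions it requires a pointwise estimate of product form. The later proof in \cite{GP} follows the same scheme when $p_k\le1$. Our purpose is to give a proof with none of these steps. We separate the variables in the symbol before any atom appears, and we use no multilinear theorem and no interpolation.

To state the result, write $\jb x=(1+|x|^2)^{1/2}$ and, for $s_1,\ldots,s_m>0$,
\[
\omega(y)=\jb{y_1}^{s_1}\cdots\jb{y_m}^{s_m},\qquad
\norm F_{\Ws}=\norm{\omega F^\vee}_{L^2(\R^{mn})}.
\]
Fix a Schwartz function $\psi$ on $\R^{mn}$ such that $\widehat\psi$ vanishes outside $\{\frac12\le|\xi|\le2\}$ and $\sum_{j\in\Z}\widehat\psi(2^{-j}\xi)=1$ for $\xi\neq0$. Put
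\[
\sigma_j=\sigma(2^j\cdot)\widehat\psi,\qquad A(\sigma)=\sup_{j\in\Z}\norm{\sigma_j}_{\Ws}.
\]

\begin{thm}[\cite{GN}; \cite{P1} for the limiting cases]\label{thm:main}
Let $0<p_1,\ldots,p_m\le1$, $\frac1p=\frac1{p_1}+\cdots+\frac1{p_m}$, and $s_1,\ldots,s_m>0$. Assume that
\begin{equation}\label{eq:cond}
\sum_{k\in J}\Big(\frac{s_k}n-\frac1{p_k}\Big)>-\frac12
\qquad\text{for every nonempty }J\subset\{1,\ldots,m\}.
\end{equation}
Then there is a constant $C$ such that every $\sigma$ with $A(\sigma)<\infty$ belongs to $L^\infty$ and satisfies
\begin{equation}\label{eq:bound}
\norm{T_\sigma(f_1,\ldots,f_m)}_{L^p}\le C A(\sigma)\prod_{k=1}^m\norm{f_k}_{H^{p_k}},
\qquad f_k\in\mathcal S\cap H^{p_k}.
\end{equation}
Conversely, if one of the $2^m-1$ inequalities \eqref{eq:cond} fails, then there is no constant $C$ for which \eqref{eq:bound} holds for all $\sigma\in C_c^\infty(\R^{mn})$.
\end{thm}

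\begin{rem}
The hypothesis $s_k>\frac n2$ made in \cite{GN} follows from \eqref{eq:cond} with $J=\{k\}$. Since $\mathcal S\cap H^{p_k}$ is dense in $H^{p_k}$, estimate \eqref{eq:bound} gives a unique bounded extension of $T_\sigma$ to $H^{p_1}\times\cdots\times H^{p_m}$.
\end{rem}

Several ideas below come from earlier work. Expanding $\sigma_j$ in a Fourier series and splitting into low and high frequencies is the method of Coifman and Meyer \cite{CM}. Sharing one $L^2$ bound among the variables by means of fractional powers is taken from \cite{MT,GN}, where it is done for each tuple of atoms. Our Lemma \ref{lem:key} is a variant of the shifted maximal and square function estimates; see \cite{Mu,P2}, and \cite{LHH,DPS} for their use in multiplier theorems. Here the shifts carry weights that change with the scale, and we prove the lemma directly by the usual atomic argument. The example in Section \ref{sec:min} is a discrete form of the diagonal kernels in \cite{GN,P1}, and it exploits positivity as in \cite{P1}. What we add is the tensor product bound of Theorem \ref{thm:exp} and the resulting reduction to a linear estimate.

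Section \ref{sec:pre} records the two classical facts about $H^p$ on which the proof rests. The symbol is expanded in Section \ref{sec:exp}, estimate \eqref{eq:bound} is proved in Section \ref{sec:proof}, and the converse is proved in Section \ref{sec:min}. Two lemmas stated along the way are proved in Section \ref{sec:tech}.

\section{Preliminaries and known results}\label{sec:pre}

For $\varphi\in\mathcal S$ and $j\in\Z$ we write $\varphi_j=2^{jn}\varphi(2^j\cdot)$. The space $H^r$, $0<r\le1$, is defined by the quasi-norm $\norm f_{H^r}=\norm{\sup_{t>0}|t^{-n}\Phi(\cdot/t)*f|}_{L^r}$, for a fixed $\Phi\in\mathcal S$ with nonzero integral. Thus $\norm\cdot_{H^r}^r$ is subadditive and translation invariant. Constants implied by $\lesssim$ depend only on $m$, $n$, the indices, and fixed auxiliary functions. We shall use the elementary inequality
\begin{equation}\label{eq:sub}
\omega(y+z)\lesssim\omega(y)\,\omega(z).
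\end{equation}

The first fact is the atomic decomposition. An \emph{$H^r$-atom} is a function $a$ supported in a ball of radius $2^d$, $d\in\Z$, such that $|a|\le2^{-dn/r}$ and $\int x^\alpha a(x)\,dx=0$ for $|\alpha|\le\lfloor\frac nr-n\rfloor$. Using only dyadic radii affects only the constants.

\begin{thm}[{\cite[Chapter III, \S2]{St}}]\label{thm:atoms}
Let $0<r\le1$. Every $f\in H^r$ is the sum in $\mathcal S'$ of a series $\sum_l\lambda_la_l$, where the $a_l$ are $H^r$-atoms and $\sum_l|\lambda_l|^r\lesssim\norm f_{H^r}^r$.
\end{thm}

The second fact is a standard form of the Littlewood--Paley inequality. We recall how it follows from the textbook form.

\begin{lem}\label{lem:LP}
Let $0<p\le1$. If finitely many functions $g_j\in L^2(\R^n)$ have Fourier transforms supported in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$, then
\[
\Big\Vert\sum_jg_j\Big\Vert_{L^p}\lesssim\Big\Vert\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\Vert_{L^p}.
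\]
\end{lem}

\begin{proof}
Let $g=\sum_jg_j$, and let $\Psi$ be a function on $\R^n$ with the properties of $\psi$. The square function characterization of $H^p$ \cite[\S2.2]{G} gives
$\norm g_{L^p}\lesssim\norm g_{H^p}\lesssim\norm{(\sum_l|\Psi_l*g|^2)^{1/2}}_{L^p}$.
We have $\Psi_l*g_j=0$ unless $|l-j|\le3$. Let $\rho=p/2$ and let $M$ be the Hardy--Littlewood maximal operator. Peetre's inequality \cite{Pe},
$|g_j(x-y)|\lesssim\jb{2^jy}^{n/\rho}M(|g_j|^\rho)(x)^{1/\rho}$,
shows that $|\Psi_l*g_j|\lesssim M(|g_j|^\rho)^{1/\rho}$ for these $l$. The lemma follows since $M$ is bounded on $L^2(\ell^{2/\rho})$ \cite{FS}.
\end{proof}

\section{Expansion of the multiplier}\label{sec:exp}

Let $\Lambda=\frac18\Z^n$. For $0<r\le1$ and $\epsilon>0$, call $w:\Lambda\to[0,\infty)$ an \emph{$(r,\epsilon)$-weight} if
\[
\sum_{\mu\in\Lambda}\jb\mu^\epsilon w(\mu)^r\le1 .
\]
Such a weight satisfies $w\le1$, and therefore $\sum_\mu w(\mu)\le\sum_\mu w(\mu)^r\le1$. The Sobolev hypothesis and conditions \eqref{eq:cond} enter the proof only through the next result.

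\begin{thm}\label{thm:exp}
Assume \eqref{eq:cond} and $A(\sigma)=1$. There are $\epsilon>0$, depending only on the indices, and $(p_k,\epsilon)$-weights $w_{k,j}$ \textup($1\le k\le m$, $j\in\Z$\textup) such that
\begin{equation}\label{eq:series}
\sigma_j(\xi)=\sum_{\nu\in\Lambda^m}c_j(\nu)e^{-2\pi i\nu\cdot\xi}\qquad\text{for a.e. }\xi\in[-4,4]^{mn},
\end{equation}
with coefficients that satisfy
\begin{equation}\label{eq:tensor}
|c_j(\nu)|\lesssim w_{1,j}(\nu_1)\cdots w_{m,j}(\nu_m).
\end{equation}
In particular, the series converges absolutely and $\norm{\sigma_j}_{L^\infty}\lesssim1$.
\end{thm}

We need the following sampling inequality, which is verified in Section \ref{sec:tech}.

\begin{lem}\label{lem:sample}
If $F$ is supported in $\{\xi\in\R^{mn}:|\xi|\le2\}$, then
\[
\sum_{\nu\in\Lambda^m}\omega(\nu)^2|F^\vee(\nu)|^2\lesssim\norm F_{\Ws}^2 .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
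Let $d_k=\max\{\frac1{p_k}-\frac{s_k}n,0\}$. Condition \eqref{eq:cond} for $J=\{k:d_k>0\}$ says that $\sum_kd_k<\frac12$; if this set is empty, the sum is zero. So we can choose $\theta_k>2d_k$ with $\theta_1+\cdots+\theta_m=1$. Put $\gamma_k=1-\frac12\theta_kp_k\in(0,1)$. The inequality $\frac{\theta_k}2>\frac1{p_k}-\frac{s_k}n$ is the same as $s_kp_k>n\gamma_k$. Fix $\epsilon>0$ such that
\begin{equation}\label{eq:eps}
s_kp_k-\epsilon>n\gamma_k,\qquad1\le k\le m.
\end{equation}

The Fourier coefficients of $\sigma_j$ on $[-4,4]^{mn}$ are $c_j(\nu)=8^{-mn}\sigma_j^\vee(\nu)$. For fixed $j$, define
\[
h_k(\mu)=\sup\big\{\omega(\nu)|c_j(\nu)|:\ \nu\in\Lambda^m,\ \nu_k=\mu\big\},\qquad
w_{k,j}(\mu)=\jb\mu^{-s_k}h_k(\mu)^{\theta_k}.
\]
Since
\[
\omega(\nu)|c_j(\nu)|\le\min_kh_k(\nu_k)\le\prod_{k=1}^mh_k(\nu_k)^{\theta_k},
\]
we have \eqref{eq:tensor}. By Lemma \ref{lem:sample}, $\sum_\mu h_k(\mu)^2\le\sum_\nu\omega(\nu)^2|c_j(\nu)|^2\lesssim1$. H\"older's inequality and \eqref{eq:eps} now give
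\[
\sum_{\mu\in\Lambda}\jb\mu^\epsilon w_{k,j}(\mu)^{p_k}
\le\Big(\sum_{\mu\in\Lambda}\jb\mu^{-(s_kp_k-\epsilon)/\gamma_k}\Big)^{\gamma_k}
\Big(\sum_{\mu\in\Lambda}h_k(\mu)^2\Big)^{1-\gamma_k}\lesssim1 .
\]
After division by a constant independent of $j$, the $w_{k,j}$ are $(p_k,\epsilon)$-weights. Finally, \eqref{eq:tensor} implies $\sum_\nu|c_j(\nu)|\lesssim1$, so the Fourier series converges absolutely and its sum equals $\sigma_j$ almost everywhere on the cube.
\end{proof}

\section{The proof of the main result}\label{sec:proof}

The following linear estimate, also proved in Section \ref{sec:tech}, will be applied to each of the $m$ functions separately.

\begin{lem}[The key lemma]\label{lem:key}
Let $0<r\le1$, $\epsilon>0$, and $\varphi\in\mathcal S$. Given $(r,\epsilon)$-weights $w_j$, $j\in\Z$, set
\[
U_jf(x)=\sum_{\mu\in\Lambda}w_j(\mu)\,\big|(\varphi_j*f)(x-2^{-j}\mu)\big| .
\]
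Suppose that $q=\infty$, or that $q=2$ and $\widehat\varphi(0)=0$. Then $Gf=\norm{(U_jf)_{j\in\Z}}_{\ell^q}$ satisfies
\[
\norm{Gf}_{L^r}\le C\norm f_{H^r},\qquad f\in H^r,
\]
where $C$ depends only on $n$, $r$, $\epsilon$, and $\varphi$.
\end{lem}

\begin{proof}[Proof of estimate \eqref{eq:bound}]
We may assume that $A(\sigma)=1$. For $\xi\ne0$ we have $\sigma(\xi)=\sum_j\sigma_j(2^{-j}\xi)$, with at most three nonzero terms. By Theorem \ref{thm:exp}, $\sigma$ and the partial sums of this series are uniformly bounded.

Choose $\phi^0,\phi^1\in\mathcal S$ with Fourier transforms supported in $\{|\xi|\le\frac1{8m}\}$ and $\{|\xi|\le3\}$, respectively, such that
\[
\widehat{\phi^0}+\widehat{\phi^1}=1\ \text{ on }\{|\xi|\le2\},\qquad\widehat{\phi^1}(0)=0 .
\]
Fix $f_k\in\mathcal S\cap H^{p_k}$. For $e=(e_1,\ldots,e_m)\in\{0,1\}^m$ and $j\in\Z$, put
\[
\tau_j^e(\xi)=\sigma_j(2^{-j}\xi)\prod_{k=1}^m\widehat{\phi^{e_k}}(2^{-j}\xi_k),\qquad
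g_j^e=T_{\tau_j^e}(f_1,\ldots,f_m).
\]
Then $\sum_e\tau_j^e=\sigma_j(2^{-j}\cdot)$. By dominated convergence, $\sum_e\sum_{|j|\le L}g_j^e$ tends to $T_\sigma(f_1,\ldots,f_m)$ pointwise as $L\to\infty$. By Fatou's lemma it suffices to show, for each $e$ and uniformly in $L$, that
\begin{equation}\label{eq:goal}
\Big\Vert\sum_{|j|\le L}g_j^e\Big\Vert_{L^p}\lesssim\prod_{k=1}^m\norm{f_k}_{H^{p_k}}.
\end{equation}

The function $\prod_k\widehat{\phi^{e_k}}(\xi_k)$ is supported in $[-4,4]^{mn}$, so we may substitute \eqref{eq:series} in $\tau_j^e$. This gives
\[
g_j^e(x)=\sum_{\nu\in\Lambda^m}c_j(\nu)\prod_{k=1}^m(\phi_j^{e_k}*f_k)(x-2^{-j}\nu_k).
\]
By \eqref{eq:tensor}, the majorant of this sum factors:
\begin{equation}\label{eq:factor}
|g_j^e|\lesssim\prod_{k=1}^mU_{k,j},\qquad
U_{k,j}(x)=\sum_{\mu\in\Lambda}w_{k,j}(\mu)\big|(\phi_j^{e_k}*f_k)(x-2^{-j}\mu)\big| .
\end{equation}
Let $G_k=\sup_jU_{k,j}$ if $e_k=0$, and $G_k=(\sum_jU_{k,j}^2)^{1/2}$ if $e_k=1$. H\"older's inequality and Lemma \ref{lem:key} yield
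\begin{equation}\label{eq:holder}
\norm{G_1\cdots G_m}_{L^p}\le\prod_{k=1}^m\norm{G_k}_{L^{p_k}}\lesssim\prod_{k=1}^m\norm{f_k}_{H^{p_k}}.
\end{equation}
We finish according to the value of $|e|=e_1+\cdots+e_m$.

If $|e|\ge2$, then \eqref{eq:factor} and the Cauchy--Schwarz inequality give $\sum_j|g_j^e|\lesssim G_1\cdots G_m$. So \eqref{eq:goal} follows from \eqref{eq:holder}.

If $|e|=1$, then \eqref{eq:factor} gives $(\sum_j|g_j^e|^2)^{1/2}\lesssim G_1\cdots G_m$. Suppose, say, that $e_1=1$. On the support of $\tau_j^e$ we have $2^{j-1}\le|\xi|\le2^{j+1}$ and $\sum_{k\ge2}|\xi_k|\le2^{j-3}$. Hence $3\cdot2^{j-3}\le|\xi_1|\le2^{j+1}$ and
\[
2^{j-2}\le|\xi_1+\cdots+\xi_m|\le2^{j+2}.
\]
The Fourier transform of $g_j^e$ is therefore a bounded function supported in this annulus, and \eqref{eq:goal} follows from Lemma \ref{lem:LP} and \eqref{eq:holder}.

If $|e|=0$, then $\tau_j^e=0$, because $|\xi|\ge2^{j-1}$ is incompatible with $\sum_k|\xi_k|\le2^{j-3}$. This completes the proof.
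\end{proof}

\section{Minimality of the conditions}\label{sec:min}

We now prove the converse part of Theorem \ref{thm:main}. The same construction serves for every $J$ and includes the case of equality.

\begin{proof}[Proof of the converse]
Suppose that \eqref{eq:cond} fails for a set $J$. With $s=\sum_{k\in J}s_k$ and $\frac1r=\sum_{k\in J}\frac1{p_k}\ge1$, this means that
\begin{equation}\label{eq:fail}
2s-\frac{2n}r\le-n .
\end{equation}

Choose a nonzero $\eta\in\mathcal S$ with $\eta\ge0$ and with $\widehat\eta$ supported in $\{|\xi|\le\frac1{2\sqrt m}\}$. Being real analytic, $\eta$ is positive almost everywhere, so the continuous function $\kappa=\eta*\eta$ is positive everywhere. Fix $v\in\R^n$ with $|v|=\frac1{\sqrt m}$ and put
\[
u_\mu(x)=e^{2\pi iv\cdot x}\eta(x-\mu),\qquad\mu\in\Z^n .
\]
These Schwartz functions have Fourier transforms supported in $\{\frac1{2\sqrt m}\le|\xi|\le\frac3{2\sqrt m}\}$. Hence they belong to each $H^{p_k}$, and their quasi-norms do not depend on $\mu$. Also
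\begin{equation}\label{eq:conv}
(u_\mu*u_{\mu'})(x)=e^{2\pi iv\cdot x}\kappa(x-\mu-\mu').
\end{equation}

Let $R\ge1$. In this proof all sums run over the points of $\Z^n$ of length at most $R$, and the implied constants do not depend on $R$. Set $b_\mu=\jb\mu^{-n}$ and $S=\sum_\mu b_\mu$, so that $S\to\infty$ as $R\to\infty$. Define $\sigma=\widehat K$, where
\[
K(y)=\sum_\mu b_\mu^{1/r}\prod_{k\in J}u_\mu(y_k)\prod_{k\notin J}u_0(y_k),
\]
and take $f_k=u_0$ for $k\in J$ and $f_k=\sum_\mu b_\mu^{1/p_k}u_\mu$ for $k\notin J$. The subadditivity of $\norm\cdot_{H^{p_k}}^{p_k}$ gives
\begin{equation}\label{eq:inputs}
\prod_{k=1}^m\norm{f_k}_{H^{p_k}}\lesssim\prod_{k\notin J}S^{1/p_k}=S^{\frac1p-\frac1r}.
\end{equation}
By \eqref{eq:conv},
\[
|T_\sigma(f_1,\ldots,f_m)(x)|=\Big(\sum_\mu b_\mu^{1/r}\kappa(x-\mu)^{|J|}\Big)\prod_{k\notin J}\Big(\sum_\mu b_\mu^{1/p_k}\kappa(x-\mu)\Big).
\]
All the terms are positive, so this is at least a constant times $b_\mu^{1/p}$ on $\mu+[0,1)^n$ whenever $|\mu|\le R$. Therefore
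\begin{equation}\label{eq:output}
\norm{T_\sigma(f_1,\ldots,f_m)}_{L^p}\gtrsim S^{1/p}.
\end{equation}

It remains to estimate $A(\sigma)$. The function $\sigma$ is smooth and supported in $\{\frac12\le|\xi|\le\frac32\}$, so $\sigma_j=0$ for $|j|>2$. For $|j|\le2$ we have $\sigma_j^\vee=2^{-jmn}K(2^{-j}\cdot)*\psi$. Thus \eqref{eq:sub} and Young's inequality give $A(\sigma)\lesssim\norm{\omega K}_{L^2}$. Let $\mu^J\in\Z^{mn}$ have $k$th block $\mu$ for $k\in J$ and $0$ otherwise, and let $V(y)=\omega(y)\eta(y_1)\cdots\eta(y_m)$. Since $\omega(\mu^J)=\jb\mu^s$, inequalities \eqref{eq:sub} and \eqref{eq:fail} show that
\[
\omega(y)|K(y)|\lesssim\sum_\mu b_\mu^{1/r}\jb\mu^sV(y-\mu^J)\le\sum_\mu b_\mu^{1/2}V(y-\mu^J).
\]
The $\mu^J$ are distinct lattice points and $V$ decreases rapidly, so $\sum_\mu V(y-\mu^J)\lesssim1$. The Cauchy--Schwarz inequality then gives $\omega(y)^2|K(y)|^2\lesssim\sum_\mu b_\mu V(y-\mu^J)$. Integrating, we obtain $A(\sigma)\lesssim S^{1/2}$.

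In view of \eqref{eq:inputs} and \eqref{eq:output}, estimate \eqref{eq:bound} would now imply $S^{1/r}\lesssim S^{1/2}$. As $r\le1$, this is false for large $R$.
\end{proof}

\begin{rem}
None of the conditions \eqref{eq:cond} follows from the others. Given $J$, take $s_k=\frac n{p_k}-\frac n{2|J|}$ for $k\in J$ and $s_k=\frac n{p_k}+n$ for $k\notin J$. Then the inequality for $J$ is the only one that fails.
\end{rem}

\section{Proofs of the technical lemmas}\label{sec:tech}

\subsection{The proof of Lemma \ref{lem:sample}}
Let $\Theta$ be a Schwartz function on $\R^{mn}$ with $\widehat\Theta=1$ on $\{|\xi|\le2\}$, and put $V=\omega|\Theta|$. Then $F^\vee=F^\vee*\Theta$, so \eqref{eq:sub} gives $|\omega F^\vee|\lesssim|\omega F^\vee|*V$. By the Cauchy--Schwarz inequality,
\[
\omega(\nu)^2|F^\vee(\nu)|^2\lesssim\norm V_{L^1}\int_{\R^{mn}}\omega(y)^2|F^\vee(y)|^2\,V(\nu-y)\,dy .
\]
Now sum over $\nu\in\Lambda^m$, using $\sum_\nu V(\nu-y)\lesssim1$. \qed

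\subsection{The proof of Lemma \ref{lem:key}}
Write $f=\sum_l\lambda_la_l$ as in Theorem \ref{thm:atoms}. Convergence in $\mathcal S'$ gives $\varphi_j*f=\sum_l\lambda_l\,\varphi_j*a_l$ at every point, and hence $Gf\le\sum_l|\lambda_l|Ga_l$. Since $r\le1$, it is enough to prove that $\norm{Ga}_{L^r}\lesssim1$ for every atom $a$.

If $a$ is an atom on the ball of center $x_0$ and radius $2^d$, then $2^{dn/r}a(x_0+2^d\cdot)$ is an atom on the unit ball. The function $2^{dn/r}(Ga)(x_0+2^d\cdot)$, which has the same $L^r$ quasi-norm as $Ga$, is obtained by applying to this new atom the operator $G$ formed with the weights $w_{j-d}$. So we may assume that $a$ is supported in $\{|x|\le1\}$, that $|a|\le1$, and that the moments of $a$ vanish up to order $N=\lfloor\frac nr-n\rfloor$.

Consider first the ball $\{|x|\le3\}$. Since $\sum_\mu w_j(\mu)\le1$, we have $\norm{U_ja}_{L^q}\le\norm{\varphi_j*a}_{L^q}$. For $q=\infty$ this gives $\norm{Ga}_{L^\infty}\le\norm\varphi_{L^1}$. For $q=2$ it gives
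\[
\norm{Ga}_{L^2}^2\le\int_{\R^n}|\widehat a(\xi)|^2\sum_{j\in\Z}|\widehat\varphi(2^{-j}\xi)|^2\,d\xi\lesssim1,
\]
because $\widehat\varphi(0)=0$. In both cases $\int_{|x|\le3}(Ga)^r\,dx\lesssim1$ by H\"older's inequality.

Outside this ball we use $r\le1\le q$ to write
\[
\int_{|x|>3}(Ga)^r\,dx\le\sum_{j\in\Z}I_j,\qquad
I_j=\sum_{\mu\in\Lambda}w_j(\mu)^r\int_{|x|>3}\big|(\varphi_j*a)(x-2^{-j}\mu)\big|^r\,dx .
\]

Let $j\le0$. In the integral defining $\varphi_j*a(x)$, subtract from $y\mapsto\varphi_j(x-y)$ its Taylor polynomial of degree $N$ at $0$. This yields
\[
|\varphi_j*a(x)|\lesssim2^{j(n+N+1)}\jb{2^jx}^{-(n+1)/r}.
\]
Hence $I_j\le\norm{\varphi_j*a}_{L^r}^r\lesssim2^{j\delta}$, where $\delta=(n+N+1)r-n>0$.

Let $j>0$. Then $|\varphi_j*a|\le\norm\varphi_{L^1}$ everywhere, and the rapid decay of $\varphi$ gives $|\varphi_j*a(x)|\lesssim(2^j|x|)^{-(n+1)/r}$ for $|x|>2$. Consequently
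\[
\int_{|x|>2}|\varphi_j*a|^r\,dx\lesssim2^{-j},\qquad\int_{\R^n}|\varphi_j*a|^r\,dx\lesssim1 .
\]
When $|\mu|\le2^j$ we use the first bound, since $|x|>3$ then implies $|x-2^{-j}\mu|>2$. When $|\mu|>2^j$ we use the second. We obtain
\[
I_j\lesssim2^{-j}+\sum_{|\mu|>2^j}w_j(\mu)^r\le2^{-j}+2^{-\epsilon j}.
\]
Thus $\sum_jI_j\lesssim1$, which proves the lemma. \qed

\end{document}
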